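\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}

\title{Disjoint Paths in Expanders at the Optimal Threshold\\ via Spectrally Thin Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n$-vertex $m$-edge graph with conductance $\phi$ and minimum degree $\delta$, and demand pairs that use each vertex at most $k$ times. We prove that if $\phi\delta\ge Ck\log n$, then the pairs can be joined by edge-disjoint paths of length $O(\log (n)/\phi)$. The condition and the length are both optimal up to constants. For every fixed $\epsilon>0$ and a suitable $C=C(\epsilon)$, we find the paths
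\begin{enumerate}
\item deterministically in $O(m^{1+\epsilon})+n^{2+o(1)}$ time,
\item with high probability in $O(m^{1+\epsilon})$ time, and
\item deterministically in $O(m^{1+\epsilon})$ time, if the condition holds with an additional factor of $\min\{\phi^{-1},\poly\log n\}$.
\end{enumerate}
Buci\'c, He, Huang and Saranurak required $\phi^3\delta=\Omega(k\log^3n)$ and more than $mn$ time for paths of this length. Their almost-linear time algorithm required $\phi^3\delta\ge n^{o(1)}k$ and gave length $n^{o(1)}/\phi$. Our proof uses matrix multiplicative weights to keep the union of the paths thin in every cut.
\end{abstract}

\section{Introduction}

An instance of the \emph{edge-disjoint paths problem} consists of a graph $G=(V,E)$ with $n$ vertices and $m$ edges, together with demand pairs $\{(s_i,t_i)\}_i$. A solution joins each $s_i$ to $t_i$ by a path, with no edge used twice. The problem is NP-hard in general, but on a sufficiently good expander a solution always exists. We determine how much expansion is needed, and give fast algorithms at that threshold.

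Write $\partial S$ for the set of edges leaving $S\subseteq V$, and $\vol(S)$ for the sum of the degrees in $S$. The graph has \emph{conductance} at least $\phi$ if $|\partial S|\ge\phi\vol(S)$ whenever $\vol(S)\le m$. Throughout, $\delta$ is the minimum degree and $k\ge1$ bounds the number of pairs at a vertex.

\paragraph{Disjoint Paths on Strong and Weak Expanders.}
For regular graphs with strong constant expansion, a line of work begun by Peleg and Upfal~\cite{PU} led to Frieze's optimal bound of $\Theta(n/\log n)$ pairs~\cite{Frieze}, and then to deterministic online algorithms~\cite{AC,DN}. Buci\'c, He, Huang and Saranurak~\cite{BHHS} gave deterministic algorithms for arbitrary conductance, by reducing the problem to hypergraph perfect matching. Their bounds, which are the best that we know of, appear in Table~\ref{tab}. The first row is the existence result obtained by combining their Lemma~4.1 with Haxell's theorem~\cite{Haxell}.

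\paragraph{Our Results.}
We reduce the dependence on both $\phi^{-1}$ and $\log n$ to linear.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$, and for every $\epsilon>0$ a constant $C$, with the following property. Let $G$ be an $n$-vertex $m$-edge graph with conductance at least $\phi$ and minimum degree $\delta$. Suppose that each vertex $v$ appears in at most $k$ demand pairs, or more generally in at most $k\deg(v)/\delta$ of them. Then edge-disjoint paths joining all the pairs, each of length at most $C\log(n)/\phi$, can be computed
\begin{enumerate}
\item deterministically in $O(m^{1+\epsilon})+n^{2+o(1)}$ time, assuming $\phi\delta\ge Ck\log n$;
\item with high probability in $O(m^{1+\epsilon})$ time, assuming $\phi\delta\ge Ck\log n$;
\item deterministically in $O(m^{1+\epsilon})$ time, assuming $\phi\delta\ge Ck\log n\cdot\min\{\phi^{-1},\log^cn\}$.
\end{enumerate}
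\end{theorem}

The proof gives $C=2^{\poly(1/\epsilon)}$ and also allows $\epsilon=1/\log\log\log n$. With that choice, $O(m^{1+\epsilon})$ becomes $m^{1+o(1)}$ and $C=\log^{o(1)}n$. Thus Part~3 alone improves both cases of the main theorem of~\cite{BHHS}, apart from their explicit constants.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Condition & Length & Time\\ \hline\hline
\cite{Haxell,BHHS} & $\phi^2\delta\gtrsim k\log n$ & $\log(n)/\phi$ & existential\\
\cite{BHHS} & $\phi^3\delta\gtrsim k\log^3n$ & $\log(n)/\phi$ & $mn^{1+o(1)}\min\{k,\phi^{-1}\}$\\
\cite{BHHS} & $\phi^3\delta\ge n^{o(1)}k$ & $n^{o(1)}/\phi$ & $m^{1+o(1)}$\\ \hline
Part 1 & $\phi\delta\gtrsim k\log n$ & $\log(n)/\phi$ & $m^{1+\epsilon}+n^{2+o(1)}$\\
Part 2 & $\phi\delta\gtrsim k\log n$ & $\log(n)/\phi$ & $m^{1+\epsilon}$, randomized\\
Part 3 & $\phi\delta\gtrsim k\log n\cdot\min\{\phi^{-1},\log^cn\}$ & $\log(n)/\phi$ & $m^{1+\epsilon}$\\ \hline
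\end{tabular}
\caption{Disjoint paths in expanders, with constant factors omitted.}\label{tab}
\end{table}

The next proposition shows that the length, and the condition in Parts~1 and~2, are optimal up to constants throughout the range $\delta/\phi\le n^{1-\Omega(1)}$.

\begin{proposition}\label{prop:lower}
For all integers $h,t\ge1$ and every sufficiently large even $N$, there is a graph with $n=\Theta(Nht)$ vertices, minimum degree $\delta=\Theta(t)$ and conductance $\phi=\Theta(1/h)$ that contains a family of disjoint pairs, each at distance $\Omega(\log(N)/\phi)$. If each of these pairs is demanded $k$ times, then edge-disjoint paths exist only if $\phi\delta=\Omega(k\log N)$.
\end{proposition}

The reduction of~\cite{BHHS} from splitting expanders to disjoint paths now gives the following.

\begin{corollary}\label{cor:split}
Fix $\epsilon>0$. If $\phi\delta\ge 9Ck\log n\cdot\min\{\phi^{-1},\log^cn\}$, then $k$ edge-disjoint spanning subgraphs of $G$, each of conductance $\Omega(\phi/\log n)$, can be found deterministically in $O(m^{1+\epsilon})$ time.
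\end{corollary}

One question remains open. We do not obtain the optimal threshold by a deterministic $O(m^{1+\epsilon})$-time algorithm, except when $\phi=\Omega(1)$ or $m\ge n^{2-o(1)}$. The only randomized step in Part~2 is a Johnson--Lindenstrauss sketch, and replacing it costs us $n^{2+o(1)}$ time. A quadratic term also appears in the deterministic spectral sparsification algorithm of Li and Vaughn~\cite{LV}.

\paragraph{Our Technical Contribution.}
We do not use hypergraph matching. We choose the paths so that together they occupy only a small fraction of every cut, and so the unused edges always form an expander. The main observation is that this can be certified spectrally, and that for the purposes of this certificate \emph{an entire simple path is as small as a single edge}, up to a factor of two.

\subsection{Related Works}

\paragraph{Routing with Congestion.}
Leighton and Rao~\cite{LR} gave optimal bounds for routing in expanders when paths may share edges, and we use their region growing argument. Rao and Zhou~\cite{RZ} reached congestion one in graphs with polylogarithmic minimum cut by splitting the edges at random, at a polylogarithmic loss. Exponential edge prices are standard in routing~\cite{AAFPW}, and M\k{a}dry~\cite{Madry} combined them with dynamic shortest paths.

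\paragraph{Spectral Thinness.}
The trace-exponential potential comes from matrix multiplicative weights and pessimistic estimators~\cite{AK,WX}. Harvey and Olver~\cite{HO} used such estimators to construct spectrally thin trees. Anari and Oveis Gharan~\cite{AO} had the idea of adding to the Laplacian a matrix that the graph dominates on cuts, though not spectrally; we use a very simple instance of it. Li and Vaughn~\cite{LV} treat matchings inside expander clusters as matrices of small norm, which is close in spirit to our batches. Our sketching step follows Spielman and Srivastava~\cite{SS}.

\subsection{Organization and Preliminaries}

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:reduction} reduces the problem to finding batches of cheap paths. Section~\ref{sec:main} derives Theorem~\ref{thm:main}, and Section~\ref{sec:batch} constructs the batches. Proposition~\ref{prop:lower} and Corollary~\ref{cor:split} are proved in Appendix~\ref{sec:omitted}.

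\paragraph{Preliminaries.}
Input graphs are simple, demand pairs may repeat, and the algorithms are given $\phi$. A family of pairs is \emph{$k$-bounded} if each vertex $v$ is in at most $k\deg(v)/\delta$ of them. Volumes always refer to $G$ unless a subscript says otherwise. We write $E(S)$ for the set of edges inside $S$, and $w(F)=\sum_{e\in F}w(e)$. For $e=uv$ let $b_e=\mathbf 1_u-\mathbf 1_v$, and for $F\subseteq E$ let $L_F=\sum_{e\in F}b_eb_e^\top$. We put
\[
\Lambda=\log_2n,\qquad \lambda=240\Lambda,\qquad K=\phi\delta,\qquad L=L_E,\qquad M=L+KI .
\]
A set $F\subseteq E$ is \emph{$\gamma$-thin} if $|F\cap\partial S|\le\gamma|\partial S|$ for all $S\subseteq V$.

\begin{fact}\label{fact:thin}
If $L_F\preceq\gamma M$, then $F$ is $2\gamma$-thin.
\end{fact}
\begin{proof}
We may assume that $\vol(S)\le m$, so that $K|S|\le\phi\vol(S)\le|\partial S|$. Evaluating both quadratic forms at $\mathbf 1_S$ gives $|F\cap\partial S|\le\gamma(|\partial S|+K|S|)\le2\gamma|\partial S|$.
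\end{proof}

We use five known results. The algorithms in (T2)--(T5) are deterministic.
\begin{itemize}
\item[(T1)] \emph{Region growing}~\cite{LR}. Given nonnegative edge lengths with sum $\ell$ and any $r>0$, the vertices can be partitioned into sets of diameter at most $r$ so that $O(\ell\log(n)/r)$ edges join different sets.
\item[(T2)] \emph{Distance oracle}~\cite[Theorem 1.1 and the remark after it]{HLS}. Let $\log^{-c'}n\le\epsilon\le1$, where $c'>0$ is an absolute constant. There is an $\alpha=2^{\poly(1/\epsilon)}$ and a data structure for graphs with edge lengths in $[1/(2n),n^{O(1)}]$ with the following guarantees. Initialization takes $O(m^{1+\epsilon})$ time, and an edge insertion or deletion takes $O(n^\epsilon)$ time. A query $(s,t)$ returns a number between $\dist(s,t)$ and $\alpha\,\dist(s,t)$ in polylogarithmic time. On request it also returns a simple $s$--$t$ path $P$ of length at most $\alpha\,\dist(s,t)$, in $O(|P|n^\epsilon)$ time. (Scaling and rounding to integer lengths costs a factor of $2$, which we include in $\alpha$.)
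\item[(T3)] \emph{Expander decomposition}~\cite{Chuzhoy}. For an absolute constant $c_1$, in $m^{1+o(1)}$ time the vertices can be partitioned into sets inducing subgraphs of conductance at least $\log^{-c_1}n$, with at most half of the edges joining different sets.
\item[(T4)] \emph{Laplacian solver}~\cite{CGLNPS}. A Laplacian system with $m$ edges and polynomially bounded weights can be solved to relative error $\xi$ in the energy norm in $m^{1+o(1)}\log(1/\xi)$ time.
\item[(T5)] \emph{Sparsifier}~\cite{LV}. For $F\subseteq E$, in $n^{2+o(1)}$ time one can find a reweighted subgraph of $F$ with $n\log^{O(1)}n$ edges whose Laplacian $\hat L_F$ satisfies $L_F\preceq\hat L_F\preceq3L_F$.
\end{itemize}

Let $c_0\ge1$ be the absolute constant of Lemma~\ref{lem:cheap} below. In Sections~\ref{sec:reduction}--\ref{sec:batch} we assume that
\begin{equation}\label{eq:standing}
K\ge1200\,kR,\qquad\text{where } R=\alpha^2c_0\Lambda .
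\end{equation}
This follows from each hypothesis of Theorem~\ref{thm:main} when $C$ is a large multiple of $\alpha^2$. It implies that $K\ge5\lambda$, $R\le n$ and $\phi\ge1/n$. The size $q$ of a $k$-bounded family satisfies
\begin{equation}\label{eq:q}
q\le km/\delta\le\phi m/(1200R),\qquad\text{and hence}\qquad W_q:=\min\{\phi m,\;K\Lambda q/k\}\ge4q .
\end{equation}

\section{Technical Overview}\label{sec:overview}

\paragraph{Reaching the Optimal Threshold.}
Arguments based on Haxell's condition or on expander pruning use only the \emph{number} of occupied edges. They must allow each path to spend all of its $\log(n)/\phi$ edges on a single bottleneck, and this costs a factor of $\phi^{-1}$. We instead control where the set $F$ of occupied edges lies, by maintaining $L_F\preceq M/8$.

A simple path $P$ has maximum degree two. Whatever its length, it therefore satisfies
\[
L_P\preceq4I\preceq(4/K)M .
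\]
When $K$ is a large multiple of $\log n$, this is the width bound needed to treat the whole path as one step of matrix multiplicative weights. The gradient of the potential assigns a price to each edge, and we route a pair along a cheap path of unused edges.

Cheap paths exist because the unused edges still form an expander. When $q$ pairs remain, one of them can be joined for an $O(\log(n)/(\phi m)+k/(Kq))$ fraction of the total price. The second term is a harmonic sum over $q$, but it carries no logarithm of its own. Both terms therefore add up to $O(k\log(n)/K)$, which is the threshold we want. The existence statement needs nothing more than this; in particular it does not depend on (T2)--(T5).

\paragraph{Routing in Almost-Linear Time.}
We cannot afford new prices after every path. We therefore route a $1/\poly\log n$ fraction of the remaining pairs at once, while ensuring that their union is still spectrally small. An expander decomposition turns this requirement into quotas on sets of edges at single vertices. A dynamic distance oracle then finds paths that respect the quotas. The decomposition loses polylogarithmic factors, but in Parts~1 and~2 these affect only the number of batches. In Part~3 we use diagonal matrices in the potential. The prices are then trivial to compute, and the loss moves into the threshold.

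\section{Reducing Disjoint Paths to Finding Batches}\label{sec:reduction}

A \emph{$\psi$-decomposition} is a partition of $E$ into subgraphs, called \emph{clusters}, each of conductance at least $\psi$, such that every vertex lies in at most $2\Lambda$ clusters. Applying (T3) repeatedly to the edges between different sets gives one with $\psi=\log^{-c_1}n$ in $m^{1+o(1)}$ time. The single cluster $G$ is a $\phi$-decomposition. Fix a $\psi$-decomposition.

\begin{lemma}\label{lem:slots}
In $O(m)$ time we can construct an indexed family of nonempty sets $\sigma\subseteq E$, called \emph{slots}, with \emph{quotas} $Q_\sigma>0$. Each edge lies in exactly two slots, and the following hold.
\begin{enumerate}
\item[(a)] $|\sigma|\le YQ_\sigma$ for every slot, where $Y=O(\Lambda^5/\psi^2)$.
\item[(b)] If $|F\cap\sigma|\le tQ_\sigma$ for every slot, then $L_F\preceq(t/\lambda)M$.
\item[(c)] If $|B\cap\sigma|\le Q_\sigma$ for every slot, then $\deg_B(v)\le\psi^2\deg(v)/\lambda+2$ for every vertex $v$.
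\end{enumerate}
\end{lemma}

We call $B\subseteq E$ \emph{admissible} if $|B\cap\sigma|\le Q_\sigma$ for every slot.

\begin{lemma}\label{lem:batch}
There is a number $J=(\alpha\Lambda/\psi)^{O(1)}$ with the following property. Suppose we are given a $\frac14$-thin set $F$, a $k$-bounded family of $q\ge1$ pairs, and prices $p:E\to\mathbb R_{\ge0}$ with $p(E)=1$. In deterministic $m^{1+\epsilon}\Lambda^{O(1)}$ time we can join $\lceil q/J\rceil$ of the pairs by edge-disjoint paths in $G-F$ whose union is admissible. Each such path $P$ has at most $2R/\phi$ edges and satisfies $p(P)\le2R/W_q$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:batch}. We call the union of the paths in Lemma~\ref{lem:batch} a \emph{batch}. The next definition covers the three ways in which we will certify thinness.

\begin{definition}
A \emph{gauge of loss $\Gamma$} is a family $(A_e)_{e\in E}$ of positive semidefinite matrices, of a common dimension at most $n^2$, for which the sums $A(F)=\sum_{e\in F}A_e$ satisfy:
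\begin{enumerate}
\item[(G1)] $A(B)\preceq I$ for every admissible $B$;
\item[(G2)] if $A(F)\preceq10\Lambda I$, then $F$ is $\frac14$-thin;
\item[(G3)] $A(E)\preceq\Gamma\Lambda I$.
\end{enumerate}
\end{definition}

\paragraph{The Routing Algorithm.}
Start with $F=\emptyset$ and $X=0$. While some pair is unrouted, perform the following \emph{round}.
\begin{enumerate}
\item Let $\pi(e)=\tr(A_ee^X)/\tr e^X$. Estimate every $\pi(e)$ within a factor of $2$, up to a common scalar. Normalize the estimates to prices $p$ with $p(E)=1$.
\item Apply Lemma~\ref{lem:batch} to $F$, the unrouted pairs and $p$. Output the resulting paths, and let $B$ be their union.
\item Set $F\gets F\cup B$ and $X\gets X+X_B$, where $X_B$ is any matrix with $A(B)\preceq X_B\preceq3A(B)$.
\end{enumerate}
The freedom in Step~3 is needed only in Part~1; elsewhere $X_B=A(B)$.

\begin{lemma}\label{lem:outer}
If $K\ge63\,\Gamma kR$, then the algorithm joins all pairs of a $k$-bounded family by edge-disjoint paths of length at most $2R/\phi$. It takes $O(J\Lambda)$ rounds, and $0\preceq X\preceq10\Lambda I$ throughout.
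\end{lemma}
\begin{proof}
Clearly $0\preceq A(F)\preceq X$ at all times. We prove by induction on the rounds that $\ln\tr e^X\le10\Lambda$. This gives $X\preceq10\Lambda I$, so $F$ is $\frac14$-thin by (G2) and the next call to Lemma~\ref{lem:batch} is valid.

Consider a round that begins with $q$ pairs and routes $s$ of them. By (G3) we have $\pi(E)\le\Gamma\Lambda$, and hence $\pi(e)\le4\Gamma\Lambda p(e)$ for every $e$. By (G1) we have $0\preceq X_B\preceq3I$, and hence $e^{X_B}\preceq I+7X_B$. The Golden--Thompson inequality gives
\[
\tr e^{X+X_B}\le\tr(e^Xe^{X_B})\le(1+21\pi(B))\tr e^X .
\]
Since $W_j$ is nondecreasing in $j$, the round increases $\ln\tr e^X$ by at most
\[
21\pi(B)\le168\,\Gamma\Lambda R\cdot\frac{s}{W_q}\le168\,\Gamma\Lambda R\sum_{j=q-s+1}^q\frac1{W_j}.
\]
Let $q_0$ be the initial number of pairs. By \eqref{eq:q}, we have $q_0\le km/\delta$ and $q_0\le n^2/2$. Therefore
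\[
\sum_{j=1}^{q_0}\frac1{W_j}\le\frac{q_0}{\phi m}+\frac{k(1+\ln q_0)}{K\Lambda}\le\frac{3k}K .
\]
Initially $\ln\tr e^X\le2\Lambda$. After the current round it is thus at most $2\Lambda+504\,\Gamma\Lambda Rk/K\le10\Lambda$, which completes the induction. Each round routes at least a $1/J$ fraction of the remaining pairs, so there are $O(J\Lambda)$ rounds.
\end{proof}

\section{Finding Disjoint Paths in Expanders}\label{sec:main}

We now prove Theorem~\ref{thm:main} by choosing gauges. We always use a decomposition with $\psi\ge\log^{-O(1)}n$, so there are $n^{o(1)}$ rounds. The decomposition and all calls to Lemma~\ref{lem:batch} take $m^{1+\epsilon+o(1)}$ time in total. For fixed $\epsilon$, running the algorithm with $\epsilon/2$ turns this into $O(m^{1+\epsilon})$. It remains to bound the loss of each gauge and the time for Steps~1 and~3.

\subsection{Disjoint Paths via Diagonal Gauges}

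\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 3]
Let $c=2c_1+4$. Suppose first that $\phi^{-1}>\log^cn$. Use a decomposition with $\psi=\log^{-c_1}n$. Let $A(F)$ be the diagonal matrix indexed by the slots, of which there are at most $2m\le n^2$, with entries $|F\cap\sigma|/Q_\sigma$. Then (G1) holds by definition. Property (G2) follows from Lemma~\ref{lem:slots}(b) with $t=10\Lambda$ and Fact~\ref{fact:thin}. By Lemma~\ref{lem:slots}(a), (G3) holds with $\Gamma=Y/\Lambda=O(\log^cn)$.

Now suppose that $\phi^{-1}\le\log^cn$. Use the single cluster $G$, with $\psi=\phi$. Let $A(F)$ be the diagonal matrix indexed by $V$ with entries $40\Lambda\deg_F(v)/(\phi\deg(v))$. For admissible $B$, Lemma~\ref{lem:slots}(c) bounds each entry of $A(B)$ by $\phi/6+80\Lambda/K\le1$, which is (G1). If $A(F)\preceq10\Lambda I$ and $\vol(S)\le m$, then $|F\cap\partial S|\le\phi\vol(S)/4\le|\partial S|/4$, which is (G2). Finally, (G3) holds with $\Gamma=40/\phi$.

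In both cases $X$ is diagonal and each $A_e$ has two nonzero entries, so Steps~1 and~3 take $O(m)$ arithmetic operations per round. Lemma~\ref{lem:outer} completes the proof.
\end{proof}

\subsection{Disjoint Paths via the Spectral Gauge: The Optimal Threshold}

Use a decomposition with $\psi=\log^{-c_1}n$. Let $\hat M$ be $KI$ plus a weighted Laplacian, with $M\preceq\hat M\preceq3M$, and define
\[
A_e=\lambda\,\hat M^{-1/2}b_eb_e^\top\hat M^{-1/2}.
\]
Property (G1) is a consequence of Lemma~\ref{lem:slots}(b) with $t=1$. If $A(F)\preceq10\Lambda I$, then $L_F\preceq\hat M/24\preceq M/8$, so (G2) follows from Fact~\ref{fact:thin}. Since $L\preceq\hat M$, (G3) holds with $\Gamma=240$. By Lemma~\ref{lem:outer}, the algorithm succeeds whenever $K\ge Ck\Lambda$ for a suitable $C=O(\alpha^2)$.

\paragraph{Computing the Prices.}
We store $X$ implicitly as $\lambda\hat M^{-1/2}\hat L\hat M^{-1/2}$, where $\hat L$ is a weighted Laplacian. Put $T=\lambda\hat M^{-1}\hat L=\hat M^{-1/2}X\hat M^{1/2}$. Up to a common scalar, $\pi(e)$ equals
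\[
\rho(e):=b_e^\top\hat M^{-1/2}e^X\hat M^{-1/2}b_e=b_e^\top e^T\hat M^{-1}b_e .
\]
Since $X\succeq0$ and $I\preceq\hat M\preceq6nI$, we have $\rho(e)\ge1/(3n)$. Sufficiently small inverse-polynomial additive errors are therefore harmless.

\begin{lemma}\label{lem:apply}
Suppose that $\hat M$ has polynomially bounded weights, and that $\hat M$ and $\hat L$ have $\hat m\ge n$ nonzero entries in total. Given a vector $z$, a number $\theta\in\{\frac12,1\}$ and any constant $a$, we can compute $e^{\theta T}\hat M^{-1}z$ within Euclidean error $n^{-a}\|z\|$ in deterministic $\hat m^{1+o(1)}$ time.
\end{lemma}
\begin{proof}
Work in the norm $(x^\top\hat Mx)^{1/2}$, which is within a polynomial factor of the Euclidean norm. In this norm, $T$ has operator norm $\|X\|\le10\Lambda$. It therefore suffices to evaluate the first $O(\Lambda)$ terms of the Taylor series.

Each term is obtained from the previous one by a multiplication by $\hat L$ and a linear solve in $\hat M$. The latter is a Laplacian system, once we add a grounded vertex joined to all of $V$ by edges of weight $K$. We solve it by (T4) with relative error $\xi$. The error in term $j$ is then at most $((1+\xi)^{j+1}-1)(10\Lambda)^j/j!$ times the norm of $\hat M^{-1}z$. These factors sum to $O(\xi\Lambda e^{10\Lambda})$, so some $\xi=n^{-O(1)}$ suffices.
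\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
Take $\hat M=\hat L_E+KI$, with $\hat L_E$ from (T5). Round its edge weights up to multiples of $1/n$, so that they are polynomially bounded. This adds at most $I$ and preserves $M\preceq\hat M\preceq3M$.

In Step~3, compute $\hat L_B$ by (T5) and add it to $\hat L$. The corresponding matrix $X_B$ satisfies $A(B)\preceq X_B\preceq3A(B)$. There are $n^{o(1)}$ rounds, so $\hat m=n^{1+o(1)}$ throughout. In Step~1, compute all $n$ columns of $e^T\hat M^{-1}$ by Lemma~\ref{lem:apply}, and read off each $\rho(e)$ from four entries. Both steps take $n^{2+o(1)}$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 2]
Take $\hat M=M$ and $\hat L=L_F$, so that $\hat m=O(m)$. Write $M=U^\top U$, where the rows of $U$ are the vectors $b_e^\top$ and the rows of $\sqrt K I$. Substituting $e^{T/2}=M^{-1/2}e^{X/2}M^{1/2}$ shows that
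\[
\rho(e)=\|b_e^\top e^{T/2}M^{-1}U^\top\|^2 .
\]
In each round, draw a new $(m+n)\times d$ matrix $\Xi$ of independent random signs, with $d=O(\Lambda)$. By the Johnson--Lindenstrauss lemma for sign matrices~\cite{Ach}, with high probability
\[
d^{-1}\|b_e^\top e^{T/2}M^{-1}U^\top\Xi\|^2\in[\tfrac23\rho(e),\tfrac43\rho(e)]\qquad\text{for all }e .
\]
Lemma~\ref{lem:apply} computes the $d$ columns of $e^{T/2}M^{-1}U^\top\Xi$ in $m^{1+o(1)}$ time, and each estimate is then read off from two rows. A union bound over the rounds completes the proof.
\end{proof}

\section{Finding a Batch: Proofs of Lemmas~\ref{lem:slots} and~\ref{lem:batch}}\label{sec:batch}

\subsection{Expanders Have Short Cheap Paths}

In the next lemma the edge lengths have two parts. The part $w$ is arbitrary but has bounded sum. The part $\eta$ may have a much larger sum, but it is spread evenly.

\begin{lemma}\label{lem:cheap}
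There is an absolute constant $c_0\ge1$ such that the following holds. Let $F$ be $\frac12$-thin. Let $\eta:E\to[0,1]$ satisfy $\eta(E(S))\le\phi\vol(S)$ for all $S\subseteq V$, and let $w:E\to\mathbb R_{\ge0}$ satisfy $w(E)\le W_q$. Then in any $k$-bounded family of $q\ge1$ pairs, at least $q/2$ pairs are at distance at most $c_0\Lambda$ in $G-F$ under the lengths $\eta+w$.
\end{lemma}
\begin{proof}
Every set $S$ with $\vol(S)\le m$ has at least $\frac\phi2\vol(S)$ boundary edges in $G-F$. The sum of all lengths is at most $3\phi m$. By (T1), we can partition $V$ into sets of diameter $O(\Lambda)$ with fewer than $\phi m/2$ edges of $G-F$ between them. If every set had volume at most $m$, there would be at least $\frac12\cdot\frac\phi2\cdot2m$ such edges. Hence some set $V_0$ in the partition has volume greater than $m$.

Let $f(v)$ be the distance from $v$ to $V_0$ in $G-F$. For $r\ge0$ put $S_r=\{v:f(v)>r\}$, so that $\vol(S_r)<m$. We claim that for $y>0$,
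\begin{equation}\label{eq:halve}
\vol(S_r)\le2y\quad\Longrightarrow\quad\vol(S_{r+1+b})\le y,\qquad\text{where } b=4+\frac{2W_q}{\phi y}.
\end{equation}
To see this, integrate $|\partial S_t\setminus F|$ over $t\in[r+1,r+1+b]$. An edge $e=uv\notin F$ with $f(u)\le f(v)$ is counted when $f(u)\le t<f(v)$. If $u\in S_r$, then $e\in E(S_r)$ and it contributes at most $\eta(e)+w(e)$. Otherwise $f(v)\le r+1+w(e)$, and it contributes at most $w(e)$. Thus
\[
\tfrac{b\phi}2\vol(S_{r+1+b})\le w(E)+\eta(E(S_r))\le W_q+2\phi y=\tfrac{b\phi}2\,y,
\]
which proves \eqref{eq:halve}.

Let $x=\delta q/(2k)\ge1$, and let $j\le2\Lambda$ be the least nonnegative integer with $2^jx\ge m$. Starting at $r=0$, apply \eqref{eq:halve} with $y=2^{j-1}x,\dots,2x,x$. The radius reached is at most $5j+4W_q/(\phi x)\le18\Lambda$, so $\vol(S_{18\Lambda})\le x$. At most $kx/\delta=q/2$ pairs meet this set. Every other pair has both ends within distance $18\Lambda$ of $V_0$, and so is at distance $O(\Lambda)$.
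\end{proof}

\subsection{Slots and Quotas}

\begin{proof}[Proof of Lemma~\ref{lem:slots}]
Set
\[
\beta=\frac{\psi^2}{8\lambda},\qquad Z=\frac\lambda\beta,\qquad D=2\Lambda Z,\qquad\beta'=\frac1{8\lambda D},\qquad Y=\frac\lambda{\beta'} .
\]
Note that $\beta'\le\beta$ and $Y=O(\Lambda^5/\psi^2)$. An edge of a cluster $H$ is \emph{light} if one of its endpoints has degree less than $Z$ in $H$, and \emph{heavy} otherwise. Orient each light edge away from such an endpoint. Every vertex then has out-degree at most $D$. Let $d_0(v)$ be the number of light edges at $v$.

The slots are the nonempty sets of the following two kinds.
\begin{itemize}
\item The heavy edges of a cluster $H$ at a vertex $v$. The quota is $\beta\deg_H(v)$, which is at least $\lambda$.
\item The light edges at a vertex $v$. The quota is $\beta'd_0(v)$ if this is at least $\lambda$. Otherwise the quota is $2$, and we call the slot \emph{tight}.
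\end{itemize}
Slots that are not tight are \emph{loose}. Each edge lies in one slot at each endpoint, and
\begin{equation}\label{eq:slots}
|\sigma|<Y\ \text{ for tight }\sigma,\qquad\qquad Q_\sigma\ge\lambda\ \text{ and }\ |\sigma|\le YQ_\sigma/\lambda\ \text{ for loose }\sigma .
\end{equation}
This gives (a). The quotas at $v$ sum to at most $2\beta\deg(v)+2$, which gives (c).

For (b), fix $x\in\mathbb R^V$. Let $\bar x_H$ be the mean of $x$ on a cluster $H$, weighted by the degrees in $H$. We use $(x_u-x_v)^2\le2(x_u-\bar x_H)^2+2(x_v-\bar x_H)^2$, followed by Cheeger's inequality. The heavy edges of $F$ in $H$ then contribute to $x^\top L_Fx$ at most
\[
2t\beta\sum_v\deg_H(v)(x_v-\bar x_H)^2\le\frac{4t\beta}{\psi^2}\,x^\top L_Hx=\frac t{2\lambda}\,x^\top L_Hx .
\]
For a light edge oriented from $u$ to $v$, we have $x_u^2+x_v^2\le3x_u^2+2(x_u-x_v)^2$. Summing over all light edges gives $\sum_vd_0(v)x_v^2\le3D\|x\|^2+2x^\top Lx$. Hence the light edges of $F$ contribute at most
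\[
2t\sum_v(\beta'd_0(v)+2)x_v^2\le\frac t{2\lambda}\,x^\top Lx+5t\|x\|^2 .
\]
Adding all contributions and using $K\ge5\lambda$, we get $x^\top L_Fx\le(t/\lambda)\,x^\top Mx$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
Let $J=9DYR^2$ and $s=\lceil q/J\rceil$. We grow a set $B$, initially empty. Each slot charges a \emph{toll} $y(\sigma)$ that depends on $B$.
\begin{itemize}
\item A loose slot has $y(\sigma)=n^{-2}\,2^{\lfloor|B\cap\sigma|/u_\sigma\rfloor}$, where $u_\sigma=Q_\sigma/(5\Lambda)\ge2$.
\item A tight slot has $y(\sigma)=0$ while $B\cap\sigma=\emptyset$, and $y(\sigma)=2R$ afterwards.
\end{itemize}
Give each edge the length $\eta(e)+w(e)$, where
\[
\eta(e)=\frac\phi2+\frac{\mathbf 1[e\text{ is light}]}{2D},\qquad w(e)=\frac{W_q}2\,p(e)+\sum_{\sigma\ni e}y(\sigma).
\]
A set $S$ spans at most $D|S|$ light edges, so $\eta(E(S))\le\phi\vol(S)/4+|S|/2\le\phi\vol(S)$. Thus $\eta$ meets the conditions of Lemma~\ref{lem:cheap}.

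Maintain the oracle (T2) on $G-(F\cup B)$ with these lengths, and query each pair once. If the estimate is at most $\alpha c_0\Lambda$, \emph{accept} the pair: request a simple path, add its edges to $B$, and update the tolls. Stop when $s$ pairs have been accepted.

An accepted path $P$ has length at most $\alpha^2c_0\Lambda=R$ at the time it is found. It therefore has at most $2R/\phi$ edges, at most $2DR$ light edges, and price $p(P)\le2R/W_q$.

\paragraph{The Quotas Are Respected.}
The edges of a slot share a vertex, so a simple path contains at most two of them. An accepted path uses only slots whose toll is at most $R$. Hence each tight slot is used by at most one path. A loose slot can be used only while its toll is at most $n$, that is, only while $|B\cap\sigma|<(3\Lambda+1)u_\sigma$. So it always satisfies $|B\cap\sigma|\le(3\Lambda+1)u_\sigma+2\le Q_\sigma$.

Thus $B$ is admissible at all times. By Lemma~\ref{lem:slots}(b) and Fact~\ref{fact:thin}, $B$ is $\frac14$-thin, and so $F\cup B$ is $\frac12$-thin.

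\paragraph{The Tolls Stay Small.}
Define $\bar y$ in the same way as $y$ but without the floor, so that $y\le\bar y\le2y$. Let $\Psi=\sum_\sigma|\sigma|\bar y(\sigma)$. Initially $\Psi\le2m/n^2\le1$.

If an accepted path has $j_\sigma\le2$ edges in a loose slot $\sigma$, it multiplies $\bar y(\sigma)$ by $2^{j_\sigma/u_\sigma}\le1+j_\sigma/u_\sigma$. By \eqref{eq:slots}, we have $|\sigma|/u_\sigma\le Y/2$. So the loose slots increase $\Psi$ by at most $Y\sum_\sigma j_\sigma y(\sigma)\le YR$. The path meets at most $4DR$ tight slots, and each of them increases $\Psi$ by at most $2RY$. Altogether, each accepted path increases $\Psi$ by at most $J$.

\paragraph{Enough Pairs Are Accepted.}
Suppose that all pairs are queried and fewer than $s$ are accepted. At the end, $\Psi\le1+(s-1)J\le2q\le W_q/2$ by \eqref{eq:q}, and so $w(E)\le W_q$. By Lemma~\ref{lem:cheap}, at least $\lceil q/2\rceil\ge s$ pairs are at distance at most $c_0\Lambda$ in the final graph. Distances never decrease, so each of these pairs was accepted when it was queried. This is a contradiction.

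\paragraph{Running Time.}
Each toll changes $O(\Lambda)$ times and each edge lies in two slots, so the oracle receives $O(m\Lambda)$ updates. By \eqref{eq:q}, there are at most $m$ queries, and the reported paths have at most $2qR/\phi\le m$ edges in total. The time is therefore $m^{1+\epsilon}\Lambda^{O(1)}$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

Both proofs use the following fact.

\begin{fact}\label{fact:paths}
Let $G_0$ be a graph of bounded degree and constant conductance. Let $G_1$ be a union of edge-disjoint paths of length at most $h$, one joining the ends of each edge of $G_0$. Then $G_1$ has conductance $\Omega(1/h)$.
\end{fact}
\begin{proof}
Take $S\subseteq V(G_1)$ and put $S_0=S\cap V(G_0)$. After complementing $S$ if necessary, $S_0$ contains at most half of $V(G_0)$. Then $|\partial_{G_1}S|\ge|\partial_{G_0}S_0|=\Omega(|S_0|)$. Each path that meets $S$ either contains an edge of $\partial_{G_1}S$ or has both ends in $S_0$. Hence $\vol_{G_1}(S)\le2h(|\partial_{G_1}S|+O(|S_0|))=O(h)\,|\partial_{G_1}S|$.
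\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $G_0$ be a cubic graph on $N$ vertices with constant conductance. Form $G_1$ by replacing each edge with a path of length $h$. Form $G$ by replacing each vertex of $G_1$ with $t$ copies and each edge with $K_{t,t}$. Then $n=\Theta(Nht)$, all degrees are $2t$ or $3t$, and $m\le3tn/2$. By Fact~\ref{fact:paths}, $G_1$ has conductance $\phi_1=\Omega(1/h)$.

We next bound the conductance of $G$. Given $S\subseteq V(G)$, let $z_u$ be the fraction of the copies of $u$ that lie in $S$. Then
\[
|\partial S|=t^2\sum_{uv\in E(G_1)}c_{uv},\qquad\text{where } c_{uv}=z_u(1-z_v)+z_v(1-z_u).
\]
Let $S_1=\{u:z_u>1/2\}$. Each of $|z_u-z_v|$, $|z_u-\mathbf 1_{S_1}(u)|$ and $|z_v-\mathbf 1_{S_1}(v)|$ is at most $c_{uv}$. Summing over the edges gives
\[
t^2|\partial_{G_1}S_1|\le3|\partial S|\qquad\text{and}\qquad|\vol(S)-t^2\vol_{G_1}(S_1)|\le2|\partial S| .
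\]
The second bound also holds for the complements. So the smaller side of the cut has volume at most $(3/\phi_1+2)|\partial S|$, and $\phi=\Omega(1/h)$. Conversely, for $h\ge2$ the copies of the interior of one subdivided edge show that $\phi=O(1/h)$. For $h=1$ this bound is trivial.

A ball of radius $\frac h4\log N$ in $G$ has $O(N^{1/4}ht)$ vertices, which is at most $n/4$ for large $N$. We can therefore greedily choose at least $n/4$ disjoint pairs, each at distance greater than $\frac h4\log N$. Joining $k$ copies of each pair by edge-disjoint paths requires $k\cdot\frac n4\cdot\frac h4\log N\le m$. This forces $t/h\ge k\log(N)/24$, that is, $\phi\delta=\Omega(k\log N)$. \qed

\subsection{Proof of Corollary~\ref{cor:split}}

We follow~\cite{BHHS}. In $O(n)$ time, construct a graph $G_0$ on $V$ with constant conductance and maximum degree at most $9$~\cite[Theorem 2.4]{CGLNPS}. Demand $k$ copies of each of its edges, and route them by Part~3 of Theorem~\ref{thm:main}, with $9k$ in place of $k$. The paths for the $i$th copies form a spanning subgraph, and these $k$ subgraphs are edge-disjoint. Each has conductance $\Omega(\phi/\log n)$ by Fact~\ref{fact:paths}. \qed

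\end{document}
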